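\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\It}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
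\newcommand{\enpar}[1]{\left(#1\right)}

\begin{document}
\title[Lipschitz rigidity of $\ell_p$, $L_p$ and $H_p$]{Lipschitz rigidity of $\ell_p$, $L_p$ and $H_p$ among quasi-Banach lattices for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<1$. We prove that a quasi-Banach lattice which is Lipschitz isomorphic to $\ell_p$, to $L_p$, or to a Hardy space $H_p(\TT^d)$ is linearly isomorphic to it. In particular, the Lipschitz structure of $H_p(\TT^d)$ determines $p$ and $d$. This follows from two general theorems. The first shows that the uniqueness of strongly absolute bases, due to Kalton, Ler\'anoz and Wojtaszczyk, survives Lipschitz isomorphisms. The second states that the only lattices which are Lipschitz retracts of $L_p$-spaces are $L_p$-spaces. We also prove a Heinrich--Mankiewicz theorem which needs no lattice structure: if a quasi-Banach space is Lipschitz isomorphic to $\ell_p$ or to $H_p(\TT^d)$, then each of the two spaces embeds linearly into the other.
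\end{abstract}
\maketitle

\section{Introduction}\noindent
A basic aim of nonlinear functional analysis is to recover the linear structure of a space from its metric. The model result is the theorem of Heinrich and Mankiewicz \cite{HM} that a Banach space Lipschitz isomorphic to $\ell_p$ or $L_p$, $1<p<\infty$, is linearly isomorphic to it. Its proof has two main steps. One differentiates the Lipschitz isomorphism to get a linear embedding. Then, following Lindenstrauss \cite{Lin}, one averages a Lipschitz retraction to get a linear projection. For general separable Banach spaces the conclusion fails, according to the recent preprint \cite{OAI}.

Both steps break down when $0<p<1$. Averages of uniformly bounded operators need not be bounded, and Albiac, Ansorena and Wald \cite{AAW} have shown that every nonlocally convex quasi-Banach space contains a nowhere differentiable Lipschitz curve. They point out that nonlinear classification in this setting requires either extra hypotheses on the maps or other ways of linearizing them.

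The main known results are accordingly negative. Albiac and Kalton \cite{AK} used Lipschitz-free $p$-spaces to build separable $p$-Banach spaces that are Lipschitz isomorphic without being isomorphic. Albiac and Ansorena \cite{AAExt} proved that inclusions of $p$-metric spaces induce embeddings of these free spaces. With this tool, Albiac, Ansorena and C\'uth \cite{AAC} showed that not even containing an infinite-dimensional Banach space is a Lipschitz invariant. These constructions leave the classical spaces aside. Particular pairs of classical spaces have been told apart, such as $\ell_p$ and $L_p$ (see \cite{Albiac}), but we know of no rigidity theorem for any of them. The first question is whether a Lipschitz isomorphism yields any linear operator at all.

\begin{question}\label{qt:Emb}
Let $0<p<1$. If a quasi-Banach space is Lipschitz isomorphic to $\ell_p$, or to the Hardy space $H_p(\TT^d)$ of the polydisc, does it embed linearly into that space?
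\end{question}

We answer Question~\ref{qt:Emb} in the positive. In fact, each space embeds into the other, and this holds for every separable space whose unit ball sits as a closed set in a Banach envelope with the Radon--Nikod\'ym property (Theorem~\ref{thm:HM}). This opens the way to the main problem.

\begin{question}\label{qt:Rigid}
Let $0<p<1$, and let $\XX$ be $\ell_p$, $L_p$ or $H_p(\TT^d)$. If a quasi-Banach space $\YY$ is Lipschitz isomorphic to $\XX$, is it linearly isomorphic to $\XX$?
\end{question}

We prove that \emph{the answer is positive whenever $\YY$ is a quasi-Banach lattice}, in particular whenever $\YY$ is a function space or has an unconditional basis (Corollaries~\ref{cor:Hardy} and~\ref{cor:Lp}). The Lipschitz isomorphism is arbitrary and need not respect the order. Without the lattice hypothesis on $\YY$ we do not settle Question~\ref{qt:Rigid}.

For spaces with a basis our result is a nonlinear version of the theorems on uniqueness of unconditional basis of Kalton \cite{Kalton77}, Kalton, Ler\'anoz and Wojtaszczyk \cite{KLW}, Wojtaszczyk \cite{Woj}, and Albiac and Ansorena \cite{AASq}. It applies to every strongly absolute L-convex basis that is equivalent to its square (Theorem~\ref{thm:Bases}). Two ideas replace the two classical steps.

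\begin{itemize}[leftmargin=*]
\item\textbf{Differentiation in the envelope.} A Lipschitz map extends to the Banach envelopes, and the extension remembers the nonconvex unit balls. So does its derivative. For curves, derivatives of this kind were obtained by Albiac and Ansorena (see \cite[Theorem 1.2]{AAW}). The new point is that a Lipschitz left inverse forces the derivative to be bounded below for the original quasi-norms.

\item\textbf{Random left inverses.} We keep the derivatives of the retraction as a probability distribution of bounded matrices. Its mean may be unbounded, but it has a large diagonal, and lattice convexity suffices to control that diagonal.
\end{itemize}

None of this applies to $L_p$, whose Banach envelope is zero. We show instead that a lattice which is a Lipschitz retract of an $L_p$-space is itself an $L_p$-space (Theorem~\ref{thm:Lp}). The linear prototype is the theorem of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} on unconditional bases of $\mathcal{L}_1$-spaces. The proof again has two ingredients.

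\begin{itemize}[leftmargin=*]
\item\textbf{Random rounding.} The extension theorem of \cite{AAExt} replaces a convex combination with a random choice, at the price of enlarging the target $\XX$ to $L_p(\XX)$. We use the same device to approximate a Lipschitz map from $\TT^n$ into $L_p$ by a random sum of fixed vectors whose probabilities vary smoothly. The estimates do not depend on $n$.

\item\textbf{A trace inequality.} Each summand contributes a matrix of rank one to the derivative of an expectation. This gives a bound on traces that plays the role of Khintchine's inequality in the linear theory.
\end{itemize}

Section~\ref{sect:Env} answers Question~\ref{qt:Emb}. Section~\ref{sect:Bases} deals with strongly absolute bases and Hardy spaces, and Section~\ref{sect:Lp} with $L_p$-spaces.

\subsection*{Terminology}
Scalars are real, and complex spaces are regarded as real ones unless we say otherwise. By the Aoki--Rolewicz theorem we assume that every quasi-norm, including every lattice quasi-norm, is an $s$-norm for some $0<s\le 1$, and hence continuous. We write $B_\XX$ for the closed unit ball of $\XX$ and $\abs{\cdot}_q$ for the $\ell_q$-norm on $\RR^n$. The Lebesgue measure of a set $I\subset\RR$ is $\abs{I}$.

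Lipschitz constants are computed with the quasi-norms. We say that $\YY$ is a \emph{Lipschitz retract} of $\XX$ if there are Lipschitz maps
\begin{equation}\label{eq:retract}
G\colon\YY\to\XX,\qquad F\colon\XX\to\YY,\qquad F\circ G=\Id_\YY.
\end{equation}
After a translation we always assume that $G(0)=0$, so that $F(0)=0$.

We will twice use the following fact, which holds in all complete locally solid Riesz spaces (see \cite[Chapter 3]{AB}).
\begin{enumerate}[label=(OC),leftmargin=*]
\item\label{it:OC} If every order bounded disjoint sequence in a quasi-Banach lattice is null, then the lattice is Dedekind complete and its quasi-norm is order continuous.
\end{enumerate}

\section{Differentiation of Lipschitz maps in the Banach envelope}\label{sect:Env}\noindent
The \emph{Banach envelope} $\widehat\XX$ of a quasi-Banach space $\XX$ is the Hausdorff completion of $\XX$ under the seminorm
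\[
\norm{x}_c=\inf\Big\{\sum_{k=1}^m\norm{x_k}\colon m\in\NN,\ x=\sum_{k=1}^m x_k\Big\}.
\]
Let $J_\XX\colon\XX\to\widehat\XX$ be the canonical map, and let $K_\XX$ be the closure of $J_\XX(B_\XX)$ in $\widehat\XX$. In general this set is not convex.

\begin{lemma}\label{lem:extend}
Let $F\colon\XX\to\YY$ be an $L$-Lipschitz map between quasi-Banach spaces. There is a unique $L$-Lipschitz map $\widehat F\colon\widehat\XX\to\widehat\YY$ with $\widehat F\circ J_\XX=J_\YY\circ F$. Moreover, if $t>0$ and $z-z'\in tK_\XX$, then $\widehat F(z)-\widehat F(z')\in LtK_\YY$.
\end{lemma}

\begin{proof}
If $x-x'=\sum_k x_k$, then $F(x)-F(x')$ is a telescoping sum of vectors of quasi-norm at most $L\norm{x_k}$. Hence $\norm{F(x)-F(x')}_c\le L\norm{x-x'}_c$, which gives the first assertion. For the second, pick $x_n\in\XX$ and $h_n\in tB_\XX$ with $J_\XX x_n\to z'$ and $J_\XX h_n\to z-z'$. The vectors $F(x_n+h_n)-F(x_n)$ lie in $LtB_\YY$, and their images in $\widehat\YY$ tend to $\widehat F(z)-\widehat F(z')$.
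\end{proof}

By uniqueness, \eqref{eq:retract} implies $\widehat F\circ\widehat G=\Id$. We will apply the classical differentiability theorem to these maps.

\begin{theorem}[see {\cite[Chapter 6]{BL}}]\label{thm:Gateaux}
A Lipschitz map from a separable Banach space into a Banach space with the Radon--Nikod\'ym property is G\^ateaux differentiable outside a Borel set that is null for every nondegenerate Gaussian measure, centered or not.
\end{theorem}

\begin{lemma}\label{lem:derivative}
Let $F$ and $G$ be as in \eqref{eq:retract}, and suppose that $\widehat G$ has a G\^ateaux derivative $T\colon\widehat\YY\to\widehat\XX$ at $z_0$. Then for every $z\in\widehat\YY$,
\begin{equation}\label{eq:blowup}
\lim_{t\to0^+}\frac{\widehat F\big(\widehat G(z_0)+tTz\big)-z_0}{t}=z.
\end{equation}
The operator $T$ is an isomorphic embedding, and
\[
T(K_\YY)\subset\Lip(G)K_\XX,\qquad T^{-1}(K_\XX)\subset\Lip(F)K_\YY.
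\]
\end{lemma}

\begin{proof}
Applying the Lipschitz map $\widehat F$ to $\widehat G(z_0+tz)=\widehat G(z_0)+tTz+o(t)$ gives \eqref{eq:blowup}. Since $z_0=\widehat F(\widehat G(z_0))$, it follows that $\norm{z}\le\Lip(F)\norm{Tz}$.

We now use Lemma~\ref{lem:extend} twice. If $z\in K_\YY$, the difference quotients defining $Tz$ lie in the closed set $\Lip(G)K_\XX$. If $Tz\in K_\XX$, the quotients in \eqref{eq:blowup} lie in the closed set $\Lip(F)K_\YY$.
\end{proof}

\begin{definition}
A quasi-Banach space $\XX$ is \emph{envelope-complete} if $J_\XX$ is one-to-one and $K_\XX\subset CJ_\XX(B_\XX)$ for some constant $C$.
\end{definition}

For $0<p<1$ the envelope of $\ell_p$ is $\ell_1$, and $\ell_p$ is envelope-complete by Fatou's lemma. The spaces $H_p(\TT^d)$ are also envelope-complete with envelope $\ell_1$ (see \S\ref{sect:Hardy}). So the next theorem answers Question~\ref{qt:Emb}.

\begin{theorem}\label{thm:HM}
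Let $\XX$ be a separable envelope-complete quasi-Banach space whose Banach envelope has the Radon--Nikod\'ym property. If a quasi-Banach space $\YY$ is a Lipschitz retract of $\XX$, then $\YY$ is envelope-complete, $\widehat\YY$ embeds linearly into $\widehat\XX$, and $\YY$ embeds linearly into $\XX$. If $\YY$ is Lipschitz isomorphic to $\XX$, then $\XX$ also embeds linearly into $\YY$.
\end{theorem}

\begin{proof}
Let $F$ and $G$ be as in \eqref{eq:retract}, and suppose that $K_\XX\subset CJ_\XX(B_\XX)$. If $J_\YY y=0$, then $J_\XX G(y)=\widehat G(0)=0$, whence $G(y)=0$ and $y=0$. If $z\in K_\YY$, then $\widehat G(z)\in\Lip(G)K_\XX$, so $\widehat G(z)=J_\XX x$ with $\norm{x}\le C\Lip(G)$, and $z=J_\YY F(x)$. Thus $\YY$ is envelope-complete with constant $C'=C\Lip(F)\Lip(G)$.

Since $\YY=F(\XX)$ is separable, Theorem~\ref{thm:Gateaux} provides an operator $T$ as in Lemma~\ref{lem:derivative}. It embeds $\widehat\YY$ into $\widehat\XX$. By the first inclusion in that lemma,
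\[
U=J_\XX^{-1}\circ T\circ J_\YY\colon\YY\to\XX
\]
is well defined, and $\norm{U}\le C\Lip(G)$. If $\norm{Uy}\le1$, then $TJ_\YY y\in K_\XX$. The second inclusion gives $J_\YY y\in\Lip(F)K_\YY$, so $\norm{y}\le C'\Lip(F)$. Hence $U$ is an isomorphic embedding.

We have also shown that $\YY$ inherits all the hypotheses on $\XX$. If the two spaces are Lipschitz isomorphic we can therefore exchange their roles.
\end{proof}

\begin{remark}
A natural candidate for a counterexample to Question~\ref{qt:Rigid} is the $p$-analogue of Lindenstrauss' space (cf.\ \cite{Kalton84L}). This is the kernel $\YY$ of the quotient map $\ell_p\to L_p$ that sends the unit vectors $e_I$, indexed by the dyadic intervals, to $\abs{I}^{-1/p}\chi_I$. The vectors
\[
y_m=e_{[0,1)}-2^{-m/p}\sum_{\abs{I}=2^{-m}}e_I
\]
are bounded in $\YY$, and the envelope norm of $\YY$ satisfies $\norm{y_{m+1}-y_m}_c\le2^{1/p}2^{m(1-1/p)}$. So $(y_m)$ converges in $\widehat\YY$, while its coordinatewise limit $e_{[0,1)}$ is not in $\YY$. Hence $\YY$ is not envelope-complete, and it is not even a Lipschitz retract of $\ell_p$.
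\end{remark}

\section{Lipschitz rigidity of strongly absolute bases}\label{sect:Bases}\noindent
By a \emph{sequence space} we mean a quasi-Banach space $\XX\subset\RR^\NN$ for which the unit vectors $(e_i)$ are a normalized $1$-unconditional basis. Every infinite-dimensional space with an unconditional basis is isomorphic to one. Coordinate multipliers extend to the envelope with no increase of norm, so $\widehat\XX$ is again a sequence space and $J_\XX$ is the inclusion.

Let $\XX^b$ be the quasi-Banach lattice of all sequences $a=(a_i)$ with
\[
\norm{a}_{\XX^b}=\sup_n\Big\Vert\sum_{i\le n}a_ie_i\Big\Vert_\XX<\infty.
\]
Its unit ball is closed under coordinatewise limits, so it contains $K_\XX$.

We write $\XX\sim\YY$ if the bases of $\XX$ and $\YY$ are equivalent up to a permutation, and $\XX\preceq\YY$ if the basis of $\XX$ is equivalent, up to a permutation, to a subbasis of that of $\YY$. The power $\XX^m$ carries its natural basis.

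Following \cite{KLW}, we call $\XX$ \emph{strongly absolute} if for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:SA}
\sum_i\abs{a_i}\le C_\varepsilon\sup_i\abs{a_i}+\varepsilon\norm{a},\qquad a\in\XX.
\end{equation}
In this case \eqref{eq:SA} also holds on $\XX^b$, and $\widehat\XX=\ell_1$ with an equivalent norm. A quasi-Banach lattice is \emph{L-convex} if there are $r>0$ and $C$ such that
\begin{equation}\label{eq:Lconvex}
\Big\Vert\Big(\sum_k\abs{f_k}^r\Big)^{1/r}\Big\Vert\le C\Big(\sum_k\norm{f_k}^r\Big)^{1/r}
\end{equation}
for all finite families $(f_k)$. Both properties pass to finite powers and to subbases, and L-convexity passes from $\XX$ to $\XX^b$. We need three results from the linear theory.

\begin{theorem}\label{thm:linear}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{it:Kalton} \textup{\cite[Theorem 4.2]{Kalton84}} A quasi-Banach lattice that embeds linearly into an L-convex lattice is L-convex.
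\item\label{it:SB} \textup{\cite[Proposition 2.11]{Woj}} If $\XX\preceq\YY$ and $\YY\preceq\XX$, then $\XX\sim\YY$.
\item\label{it:Sq} \textup{\cite[\S2]{AASq}} If $\XX^m\preceq\YY^m$ for some $m\in\NN$, then $\XX\preceq\YY$.
\end{enumerate}
\end{theorem}

\subsection{Random left inverses}
Given sequence spaces $\XX$ and $\YY$ and $L>0$, let $\Mt_L(\XX,\YY)$ be the set of all matrices $S=(S_{ji})$ such that
\[
\norm{Sa}_{\YY^b}\le L\norm{a}_\XX,\qquad a\in c_{00}.
\]
Their entries are bounded by $L$, and $\Mt_L(\XX,\YY)$ is compact and metrizable for entrywise convergence. The \emph{mean} of a Borel probability measure $\rho$ on this set is the matrix with entries $\overline S_{ji}=\int S_{ji}\,d\rho(S)$. It need not define a bounded operator from $\XX$ into $\YY^b$.

\begin{proposition}\label{prop:random}
Let $\XX$ and $\YY$ be sequence spaces with $\widehat\XX=\ell_1$, and let $F$ and $G$ be as in \eqref{eq:retract}. Put $L=\Lip(F)$ and $M=\Lip(G)$. There are an isomorphic embedding $T\colon\YY\to\XX^b$ with $\norm{T}\le M$ and a probability measure $\rho$ on $\Mt_L(\XX,\YY)$ whose mean satisfies
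\[
\sum_i\overline S_{ji}T_{ij}=1,\qquad j\in\NN,
\]
where $T_{ij}$ is the $i$th coordinate of $Te_j$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Gateaux}, $\widehat G$ has a derivative $T\colon\widehat\YY\to\ell_1$ at some point $z_0$. By Lemma~\ref{lem:derivative}, $\norm{Ty}_{\XX^b}\le M\norm{y}$ for $y\in\YY$. Conversely, if $\norm{Ty}_{\XX^b}\le1$, then the truncations of $Ty$ lie in $B_\XX$ and converge to it in $\ell_1$. So $Ty\in K_\XX$, whence $y\in LK_\YY$ and $\norm{y}\le L$. Thus $T$ embeds $\YY$ into $\XX^b$.

Let $f_j\colon\ell_1\to\RR$ be the $j$th coordinate of $\widehat F$, and let $D$ be the Borel set where every $f_j$ is G\^ateaux differentiable. For $w\in D$ put $S(w)_{ji}=Df_j(w)e_i$. Given $a\in c_{00}$, the vectors
\[
\frac{\widehat F(w+ta)-\widehat F(w)}{t}
\]
lie in $L\norm{a}_\XX K_\YY$ by Lemma~\ref{lem:extend}, and they converge coordinatewise to $S(w)a$ as $t\to0^+$. Therefore $S(w)\in\Mt_L(\XX,\YY)$.

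Let $\xi$ be a nondegenerate Gaussian vector in $\ell_1$, and let $u_1,u_2,\dots$ be uniformly distributed on $[-1,1]$, all these variables being independent. For $t>0$ set
\[
w_t=\widehat G(z_0)+t\,T\Big(\sum_k2^{-k}u_ke_k\Big)+t^2\xi.
\]
By Theorem~\ref{thm:Gateaux} and Fubini's theorem, $w_t\in D$ almost surely. Fix $j$, and let $w_t^\pm$ be obtained from $w_t$ by replacing $u_j$ with $\pm1$. Integrating first in $u_j$,
\[
\EE\sum_iS(w_t)_{ji}T_{ij}=\EE\,Df_j(w_t)(Te_j)=\EE\,\frac{f_j(w_t^+)-f_j(w_t^-)}{2^{1-j}t}.
\]
The last quotient is bounded uniformly in $t$. Since $\widehat F$ is Lipschitz, the term $t^2\xi$ does not affect its limit as $t\to0^+$, which is $1$ by \eqref{eq:blowup}. So the expectations tend to $1$.

Let $\rho$ be a weak limit of the laws of $S(w_t)$ along a sequence $t\to0^+$. As $Te_j\in\ell_1$, the series $\sum_iS_{ji}T_{ij}$ converges uniformly on $\Mt_L(\XX,\YY)$. Its sum is thus continuous, and its integral with respect to $\rho$ equals both $1$ and $\sum_i\overline S_{ji}T_{ij}$.
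\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $\XX$ and $\YY$ be sequence spaces with $\YY$ L-convex, and let $\overline S$ be the mean of a probability measure $\rho$ on $\Mt_L(\XX,\YY)$. Let $(i_k)$ and $(j_k)$ be one-to-one families in $\NN$ with $\vert\overline S_{j_ki_k}\vert\ge\delta>0$ for all $k$. Then there is $C$ such that, for all finitely nonzero $(a_k)$,
\[
\Big\Vert\sum_ka_ke_{j_k}\Big\Vert_\YY\le C\Big\Vert\sum_ka_ke_{i_k}\Big\Vert_\XX.
\]
\end{lemma}

\begin{proof}
Assume that $\Vert\sum_ka_ke_{i_k}\Vert=1$, and let $r$ be as in \eqref{eq:Lconvex}. Let $S$ have law $\rho$, and let $(\epsilon_k)$ be independent random signs, independent of $S$. Let $v$ be the restriction of $S(\sum_l\epsilon_la_le_{i_l})$ to the finite set $\{j_k\colon a_k\ne0\}$. Then $\norm{v}_\YY\le L$.

Fix $k$ with $a_k\neq0$. We have $\abs{S_{j_ki_k}}\ge\delta/2$ with probability at least $\delta/(2L)$. Once $S$ and the other signs are fixed, at least one of the two values of $\epsilon_k$ gives $\abs{v_{j_k}}\ge\abs{a_kS_{j_ki_k}}$. Hence, coordinatewise,
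\[
\enpar{\EE\abs{v}^r}^{1/r}\ge\frac\delta2\enpar{\frac{\delta}{4L}}^{1/r}\sum_k\abs{a_k}e_{j_k}.
\]
The finite-dimensional vector $\EE\abs{v}^r$ is a limit of convex combinations of values of $\abs{v}^r$. So, by \eqref{eq:Lconvex}, the quasi-norm of the left-hand side is at most a constant times $L$.
\end{proof}

\subsection{Lipschitz retracts with an unconditional basis}
We can now apply the large coefficient technique of \cite{Kalton77,KLW,Woj}, with the mean $\overline S$ in place of a bounded projection.

\begin{theorem}\label{thm:Retract}
Let $\XX$ be a strongly absolute L-convex sequence space. If a sequence space $\YY$ is a Lipschitz retract of $\XX$, then $\YY\preceq\XX^m$ for some $m\in\NN$.
\end{theorem}

\begin{proof}
Take $T$, $\rho$, $L$ and $M$ from Proposition~\ref{prop:random}. Since $\YY$ embeds into $\XX^b$, it is L-convex by Theorem~\ref{thm:linear}\ref{it:Kalton}.

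For each $j$, the sequence $(\overline S_{ji}T_{ij})_i$ has sum $1$, and its quasi-norm in $\XX^b$ is at most $LM$. By \eqref{eq:SA} with $\varepsilon=1/(2LM)$, there are $\delta>0$ and a map $\sigma\colon\NN\to\NN$ such that
\[
\abs{\overline S_{j\sigma(j)}\,T_{\sigma(j)j}}\ge\delta,\qquad j\in\NN.
\]
In particular, $\vert\overline S_{j\sigma(j)}\vert\ge\delta/M$ and $\vert T_{\sigma(j)j}\vert\ge\delta/L$.

We claim that the fibers of $\sigma$ have at most $LM/\delta$ elements. Let $A\subset\sigma^{-1}(i)$ be finite, and let $S\in\Mt_L(\XX,\YY)$. For any choice of signs, the vector $y=\sum_{j\in A}\pm S_{ji}e_j$ satisfies $\norm{y}\le L$. For a suitable choice,
\[
\sum_{j\in A}\abs{S_{ji}T_{ij}}=(Ty)_i\le LM.
\]
Integrating with respect to $\rho$ proves the claim.

Thus $\NN$ splits into finitely many sets $A_1,\dots,A_m$ on each of which $\sigma$ is one-to-one. Fix $l$. We apply Lemma~\ref{lem:diagonal} to $\rho$, and then to the Dirac measure at $(T_{ij})\in\Mt_M(\YY,\XX)$. It follows that $(e_j)_{j\in A_l}$ in $\YY$ is equivalent to $(e_{\sigma(j)})_{j\in A_l}$ in $\XX$. Sending $A_l$ into the $l$th factor of $\XX^m$ gives $\YY\preceq\XX^m$.
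\end{proof}

We come to the main theorem of this section.

\begin{theorem}\label{thm:Bases}
Let $\XX$ be a strongly absolute L-convex sequence space with $\XX\sim\XX^2$, and let $\YY$ be a quasi-Banach space Lipschitz isomorphic to $\XX$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{it:seq} If $\YY$ is a sequence space, then $\YY\sim\XX$.
\item\label{it:lat} If $\XX=\XX^b$ and $\YY$ is any quasi-Banach lattice, then $\YY$ is lattice isomorphic to $\XX$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:seq} By Theorem~\ref{thm:Retract}, $\YY\preceq\XX^m\sim\XX$. So $\YY$ is strongly absolute and L-convex, and the same theorem gives $\XX\preceq\YY^k$ for some $k$. Since $\XX^k\sim\XX$, Theorem~\ref{thm:linear}\ref{it:Sq} yields $\XX\preceq\YY$. Now Theorem~\ref{thm:linear}\ref{it:SB} gives $\YY\sim\XX$.

\ref{it:lat} By \ref{it:seq}, it suffices to show that $\YY$ is lattice isomorphic to a sequence space. We have $K_\XX\subset B_{\XX^b}=B_\XX$, so Theorem~\ref{thm:HM} applies. Hence $\YY$ embeds into $\XX$, and $\widehat\YY$ embeds into $\ell_1$.

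The space $\XX$ contains no copy of $c_0$. Otherwise, a gliding hump argument would give a disjoint sequence equivalent to the basis of $c_0$, and its coordinatewise sum would lie in $\XX^b\setminus\XX$. Now, an order bounded disjoint sequence that is bounded away from zero spans $c_0$. So \ref{it:OC} shows that $\YY$ is Dedekind complete and order continuous.

Suppose that some $e>0$ in $\YY$ is disjoint from all atoms. The ideal generated by $e$ is then a lattice $C(\Omega)$, where $\Omega$ is compact and extremally disconnected and has no isolated points. Since $\YY$ embeds into $\XX$, there is $y^*\in\YY^*$ with $\norm{y^*}=1$ and $y^*(e)\ne0$. It acts on $C(\Omega)$ as a nonzero measure $\nu$. The indicators of the clopen neighborhoods of a point decrease in order to $0$, so $\nu$ has no atoms. By the Riesz decomposition property, $\norm{\cdot}_c$ is a lattice norm on $\YY$. Hence
\[
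\int_\Omega\abs{f}\,d\abs{\nu}=\sup_{\abs{h}\le\abs{f}}y^*(h)\le\norm{f}_c,\qquad f\in C(\Omega).
\]
The natural map $C(\Omega)\to L_1(\abs{\nu})$ is not compact, so neither is the map $C(\Omega)\to\widehat\YY$. This is absurd, because every operator from $C(\Omega)$ into $\ell_1$ is compact.

Therefore no nonzero vector is disjoint from all atoms. By order continuity and separability, the normalized positive atoms of $\YY$ form a $1$-unconditional basis that induces its order.
\end{proof}

\subsection{Hardy spaces}\label{sect:Hardy}
Let $0<p<1$ and $d\in\NN$. The complex space $H_p(\TT^d)$ has an unconditional basis $(h_R)$, indexed by the dyadic rectangles of $[0,1)^d$, such that
\[
\Big\Vert\sum_Ra_Rh_R\Big\Vert\approx\Big\Vert\Big(\sum_R\abs{a_R}^2\frac{\chi_R}{\norm{\chi_R}_p^{2}}\Big)^{1/2}\Big\Vert_p.
\]
Let $\XX$ be the real sequence space defined by the right-hand side. It is L-convex, and $\XX=\XX^b$ by the monotone and dominated convergence theorems. It is also strongly absolute, and $\XX\sim\XX^2$ (see \cite{KLW,Woj} and \cite[\S5]{AASq}). As a real space, $H_p(\TT^d)$ is isomorphic to $\XX^2$, hence to $\XX$.

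The same four properties hold for $\ell_p$ and for the mixed-norm spaces $\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_n}))$ with all $p_k<1$. Further spaces to which Theorem~\ref{thm:Bases} applies are listed in \cite[\S5]{AASq}.

\begin{corollary}\label{cor:Hardy}
Let $0<p,q<1$ and $d,k\in\NN$. A quasi-Banach lattice that is Lipschitz isomorphic to $\ell_p$, or to $H_p(\TT^d)$, is linearly isomorphic to it. The spaces $H_p(\TT^d)$ and $H_q(\TT^k)$ are Lipschitz isomorphic if and only if $p=q$ and $d=k$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:Bases}\ref{it:lat}. If the two Hardy spaces are Lipschitz isomorphic, their bases are permutatively equivalent by Theorem~\ref{thm:Bases}\ref{it:seq}. So they are isomorphic as complex spaces. Then $p=q$, because $H_p(\TT^d)$ is $p$-normed and contains $\ell_p$, and $d=k$ by the linear classification in \cite{KLW}.
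\end{proof}

\section{Lipschitz retracts of \texorpdfstring{$L_p$}{Lp}-spaces}\label{sect:Lp}\noindent
Throughout this section $0<p<1$ and $\mu$ is an arbitrary measure. Functions on $\TT^n$ are regarded as functions on $\RR^n$ that are $2\pi$-periodic in each variable, and $dy$ is the normalized Haar measure. We call $g\colon\TT^n\to L_p(\mu)$ \emph{admissible} if
\[
\norm{g(y)}\le1,\qquad\norm{g(y)-g(y')}\le\abs{y-y'}_\infty,\qquad y,y'\in\RR^n.
\]

\subsection{Random rounding}
We cannot regularize $g$ by convolution, but we can regularize the indicators of its level sets. Smoothing a set and then thresholding it is a familiar way to control perimeters in high dimension (see, e.g., \cite{Neeman}).

\begin{lemma}\label{lem:round}
For each $\eta>0$ there is a constant $C(p,\eta)$ with the following property. For every $n$ and every admissible $g\colon\TT^n\to L_p(\mu)$ there are finitely many vectors $w_k\in L_p(\mu)$ and $C^1$ functions $q_k\colon\TT^n\to[0,1]$ such that, for every $y$,
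\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{it:grad} $\sum_k\norm{w_k}^p\abs{\nabla q_k(y)}_2\le C(p,\eta)$, and
\item\label{it:err} $\EE\norm{g(y)-\sum_kB_kw_k}^p\le\eta$, where the $B_k$ are independent $\{0,1\}$-valued variables with $\EE B_k=q_k(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon$, $\delta\in(0,1)$, to be chosen at the end. Since $g$ has compact range, there are finitely many disjoint sets $E_s$ of finite measure and Borel functions $g_s\colon\TT^n\to\RR$, each with finitely many values, such that $\tilde g=\sum_sg_s\chi_{E_s}$ satisfies $\norm{\tilde g(y)-g(y)}\le\delta$ for all $y$. Then
\begin{equation}\label{eq:gtilde}
\norm{\tilde g(y)}^p\le2,\quad\text{and}\quad\norm{\tilde g(y)-\tilde g(y')}^p\le3\delta^p\ \text{ if }\abs{y-y'}_\infty\le\delta.
\end{equation}

Pick $\lambda>0$ smaller than the modulus of every nonzero value of the $g_s$. Let $\It$ consist of the intervals
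\[
\pm[0,\lambda],\qquad\pm[\lambda(1+\varepsilon)^l,\lambda(1+\varepsilon)^{l+1}],\quad0\le l\le l_0,
\]
where $l_0$ is so large that they cover all these values. Write $\langle t,t'\rangle$ for the interval with endpoints $t$ and $t'$. For $I\in\It$ put
\[
c_I(t)=\frac{\abs{I\cap\langle0,t\rangle}}{\abs{I}},
\]
and let $v_I=\pm\abs{I}$ according to the sign of $I$. Every $\tau\in I$ satisfies $\abs{I}\ge\varepsilon\abs{\tau}/2$. So, with $D=(2/p)(\varepsilon/2)^{p-1}$,
\begin{equation}\label{eq:levels}
\begin{aligned}
\sum_{I\in\It}\abs{I}^p\abs{c_I(t)-c_I(t')}
&=\sum_{I\in\It}\abs{I}^{p-1}\abs{I\cap\langle t,t'\rangle}\\
&\le\enpar{\frac\varepsilon2}^{p-1}\int_{\langle t,t'\rangle}\abs{\tau}^{p-1}d\tau\le D\abs{t-t'}^p.
\end{aligned}
\end{equation}
If $t$ is a value of some $g_s$, then $t=\sum_Ic_I(t)v_I$. Moreover, $0<c_I(t)<1$ for at most one $I$, and by the choice of $\lambda$ this interval satisfies $\abs{I}\le\varepsilon\abs{t}$.

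For $k=(s,I)$ set $w_k=v_I\chi_{E_s}$ and $f_k=c_I\circ g_s$, so that $\tilde g=\sum_kf_kw_k$. By \eqref{eq:gtilde}, \eqref{eq:levels} and the last observation,
\begin{gather}
\sum_k\norm{w_k}^pf_k(y)\le2D,\label{eq:mass}\\
\sum_k\norm{w_k}^p\abs{f_k(y)-f_k(y')}\le3D\delta^p\quad\text{if }\abs{y-y'}_\infty\le\delta,\label{eq:stable}\\
\sum_{k\colon0<f_k(y)<1}\norm{w_k}^p\le2\varepsilon^p.\label{eq:frac}
\end{gather}

Let $\zeta=(\zeta_i)_{i=1}^n$ have independent coordinates with the $C^1$ density
\[
\kappa(\tau)=\frac1\delta\cos^2\enpar{\frac{\pi\tau}{2\delta}}\chi_{[-\delta,\delta]}(\tau).
\]
The functions $h_k(y)=\EE f_k(y-\zeta)$ are $C^1$, and
\[
\partial_ih_k(y)=\EE\Big(f_k(y-\zeta)\frac{\kappa'(\zeta_i)}{\kappa(\zeta_i)}\Big).
\]
The variables $\kappa'(\zeta_i)/\kappa(\zeta_i)$ are independent, with mean zero and variance $\pi^2/\delta^2$. Since $0\le f_k\le1$, Bessel's inequality gives $\abs{\nabla h_k}_2\le\pi/\delta$, regardless of $n$.

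Set $q_k=h_k^2$. Then $\abs{\nabla q_k}_2\le2\pi h_k/\delta$, and averaging \eqref{eq:mass} gives \ref{it:grad} with constant $4\pi D/\delta$.

To prove \ref{it:err}, we start from
\[
\EE\Big\Vert g(y)-\sum_kB_kw_k\Big\Vert^p\le\delta^p+\sum_k\norm{w_k}^p\,\EE\abs{f_k(y)-B_k}^p.
\]
By \eqref{eq:frac}, the terms with $0<f_k(y)<1$ add up to at most $2\varepsilon^p$. If $f_k(y)\in\{0,1\}$, then
\[
\EE\abs{f_k(y)-B_k}^p=\abs{f_k(y)-h_k^2(y)}\le2\abs{f_k(y)-h_k(y)},
\]
so by \eqref{eq:stable} these terms add up to at most $6D\delta^p$. It remains to choose first $\varepsilon$ with $2\varepsilon^p\le\eta/2$, and then $\delta$ with $(1+6D)\delta^p\le\eta/2$. Both choices depend only on $p$ and $\eta$.
\end{proof}

\subsection{A trace inequality}
The space $L_p$ has no nonconstant real Lipschitz functions for its quasi-norm, but it has many for the metric $\norm{f-f'}^p$. We use these as test functions.

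\begin{proposition}\label{prop:trace}
Let $g\colon\TT^n\to L_p(\mu)$ be admissible, and suppose that $u=(u_i)_{i=1}^n\colon L_p(\mu)\to\RR^n$ satisfies
\[
\abs{u(f)-u(f')}_1\le M_1\norm{f-f'}^p,\qquad\abs{u(f)-u(f')}_2\le M_2\norm{f-f'}^p
\]
for all $f$ and $f'$. Then, for every $\eta>0$,
\[
\sum_{i=1}^n\abs{\int_{\TT^n}u_i(g(y))\cos y_i\,dy}\le\eta M_1+C(p,\eta)M_2.
\]
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:round}, set $\phi(y)=\EE\,u(\sum_kB_kw_k)$. By \ref{it:err},
\begin{equation}\label{eq:approx}
\abs{\phi(y)-u(g(y))}_1\le\eta M_1,\qquad y\in\TT^n.
\end{equation}
The vector $\phi(y)$ is a polynomial in the numbers $q_k(y)$, affine in each of them. Its derivative with respect to the $k$th one is
\[
\Delta_k(y)=\EE\Big(u\Big(w_k+\sum_{l\ne k}B_lw_l\Big)-u\Big(\sum_{l\ne k}B_lw_l\Big)\Big),
\]
and $\abs{\Delta_k(y)}_2\le M_2\norm{w_k}^p$. By the chain rule, the Cauchy--Schwarz inequality and \ref{it:grad},
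\[
\sum_{i=1}^n\abs{\partial_i\phi_i}\le\sum_k\sum_{i=1}^n\abs{(\Delta_k)_i}\abs{\partial_iq_k}\le\sum_k\abs{\Delta_k}_2\abs{\nabla q_k}_2\le C(p,\eta)M_2.
\]
Since $\int\phi_i(y)\cos y_i\,dy=-\int\partial_i\phi_i(y)\sin y_i\,dy$, the result follows from this estimate and \eqref{eq:approx}.
\end{proof}

\subsection{Lattices that are Lipschitz retracts of \texorpdfstring{$L_p(\mu)$}{Lp}}
We now have the tools to answer Question~\ref{qt:Rigid} for $L_p$ within the class of lattices.

\begin{theorem}\label{thm:Lp}
Let $0<p<1$. If a quasi-Banach lattice $\YY$ is a Lipschitz retract of $L_p(\mu)$, then $\YY$ is lattice isomorphic to $L_p(\nu)$ for some measure $\nu$.
\end{theorem}

\begin{proof}
Let $F$ and $G$ be as in \eqref{eq:retract} with $\XX=L_p(\mu)$. Writing $G(\sum_kz_k)$ as a telescoping sum, we get
\[
\Big\Vert\sum_kz_k\Big\Vert^p\le\Lip(F)^p\Lip(G)^p\sum_k\norm{z_k}^p,\qquad z_k\in\YY.
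\]
So $\inf\{(\sum_k\norm{z_k}^p)^{1/p}\colon\abs{z}\le\sum_k\abs{z_k}\}$ is an equivalent lattice $p$-norm on $\YY$, which we use from now on. By rescaling the maps we assume that $\Lip(G)\le1$, and we put $L=\Lip(F)$.

For $n\in\NN$, let $K_n$ be the least constant such that
\[
\sum_{i=1}^n\norm{x_i}^p\le K_n\Big\Vert\sum_{i=1}^nx_i\Big\Vert^p
\]
for all disjoint $x_1,\dots,x_n\ge0$ in $\YY$. Clearly $K_n\le n$. We will show that $\sup_nK_n<\infty$.

Fix such vectors with $\norm{\sum_ix_i}=1$. The map
\[
g(y)=G\Big(\sum_{i=1}^n(\cos y_i)\,x_i\Big)
\]
is admissible. Put $P_i(z)=z^+\wedge x_i$ for $z\in\YY$, and
\[
u_i(f)=\norm{P_i(F(f))}^p,\qquad f\in L_p(\mu).
\]
We have $\abs{P_i(z)-P_i(z')}\le\abs{z-z'}\wedge x_i$. Hence these $n$ vectors are disjoint and their sum is at most $\abs{z-z'}$. By the $p$-triangle inequality it follows that
\[
\abs{u(f)-u(f')}_\infty\le L^p\norm{f-f'}^p,\qquad\abs{u(f)-u(f')}_1\le K_nL^p\norm{f-f'}^p.
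\]
Since $\abs{\cdot}_2^2\le\abs{\cdot}_1\abs{\cdot}_\infty$, Proposition~\ref{prop:trace} applies with $M_1=K_nL^p$ and $M_2=K_n^{1/2}L^p$.

On the other hand, $F\circ G=\Id_\YY$ gives $u_i(g(y))=((\cos y_i)^+)^p\norm{x_i}^p$, and
\[
\int_\TT((\cos t)^+)^{p+1}\,dt\ge\int_\TT((\cos t)^+)^2\,dt=\frac14.
\]
Taking the supremum over $(x_i)$ we obtain
\[
\frac14K_n\le\eta L^pK_n+C(p,\eta)L^pK_n^{1/2}.
\]
With $\eta=1/(8L^p)$ this yields $K_n\le K:=64\,C(p,\eta)^2L^{2p}$ for all $n$.

The rest is the classical Kakutani-type argument (cf.\ \cite[\S1.b]{LT}). The estimate just proved forces order bounded disjoint sequences to be null. By \ref{it:OC}, $\YY$ is Dedekind complete and order continuous. Direct the finite partitions $\mathcal{P}$ of $\Id_\YY$ into band projections by refinement, take an ultrafilter $\mathcal{U}$ containing the tails, and set
\[
N(z)=\lim_{\mathcal{P},\,\mathcal{U}}\sum_{P\in\mathcal{P}}\norm{Pz}^p.
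\]
Then $N^{1/p}$ is a lattice $p$-norm, $\norm{z}^p\le N(z)\le K\norm{z}^p$, and $N$ is additive on disjoint vectors.

Let $(e_\gamma)$ be a maximal disjoint family of nonzero positive vectors. On the Boolean algebra of components of $e_\gamma$ the function $N$ is finitely additive, so it defines a Radon measure on the corresponding Stone space. Let $\nu$ be the disjoint sum of these measures. The span of the components of all the $e_\gamma$ is lattice isometric, under $N^{1/p}$, to a dense sublattice of $L_p(\nu)$. It is also dense in $\YY$, by Freudenthal's spectral theorem and order continuity. The isometry extends to the completions.
\end{proof}

\begin{corollary}\label{cor:Lp}
Let $0<p<1$. A quasi-Banach lattice that is Lipschitz isomorphic to a separable space $L_p(\mu)$, in particular to $L_p$ or $\ell_p$, is lattice isomorphic to it.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Lp}, it suffices to compare two separable $L_p$-spaces. Each of them is lattice isometric to $\ell_p(\Gamma)$ or to $L_p\oplus_p\ell_p(\Gamma)$, with $\Gamma$ countable and possibly empty. In both cases the Banach envelope is $\ell_1(\Gamma)$, and the envelope map is one-to-one only in the first case. By Lemma~\ref{lem:extend}, a Lipschitz isomorphism preserves the dimension of the envelope and the injectivity of the envelope map.
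\end{proof}

For instance, let $p<q\le2$. The spaces $L_p(\ell_q)$ and $L_p(L_q)$ have trivial dual, contain $L_p$, and embed linearly into $L_p$. Nevertheless, they are not Lipschitz retracts of $L_p$, since they contain disjoint sequences spanning $\ell_q$.

\begin{remark}
By Theorem~\ref{thm:HM} and Corollary~\ref{cor:Lp}, a counterexample to Question~\ref{qt:Rigid} for $\ell_p$ would have to be an envelope-complete subspace of $\ell_p$ that is not isomorphic to any lattice. Our method does not exclude such a space. It produces a left inverse only on average, and we need the lattice structure to pass from that average to a bounded operator.
\end{remark}

\end{document}
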